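\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\iu}{{\rm i}}
\newcommand{\e}{{\rm e}}
\newcommand{\real}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bigo}{{\mathcal O}}
\newcommand{\calB}{{\mathcal B}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\bfp}{{\mathbf p}}
\newcommand{\bfq}{{\mathbf q}}
\newcommand{\bfx}{{\mathbf x}}
\newcommand{\bfX}{{\mathbf X}}
\newcommand{\bfomega}{{\boldsymbol\omega}}
\newcommand{\Hosc}{H_{\bfomega}}
\newcommand{\Hslow}{H_{\rm slow}}

\title{Energy separation in oscillatory Hamiltonian systems\\
via finite differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Gauckler, Hairer and Lubich: harmonic
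oscillators with arbitrary frequencies above $\eps^{-1}$, coupled to a slow
system, keep their total energy up to $\bigo(\eps^{1-\delta})$ over times
$\eps^{-N}$, for every $N\ge1$ and $\delta>0$. The proof repeats the textbook
derivation of energy conservation from the Lagrangian, with the time derivative
replaced by a finite difference whose step size is an almost-period of the
oscillators. It uses no normal form, no asymptotic expansion and no analysis of
resonances.
\end{abstract}

\section{Introduction and statement of the main result}

Stiff vibrations exchange energy with slow degrees of freedom only very
reluctantly. This bears on relaxation times in statistical mechanics and on the
modelling of constraints by hard springs \cite{BG93,BGG87,BGG89}. The standard
model has positions $\bfq=(q_0,\dots,q_n)$ and momenta $\bfp=(p_0,\dots,p_n)$,
where $q_j,p_j\in\real^{d_j}$, and the Hamiltonian $H=\Hosc+\Hslow$ with
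\[
\Hosc=\frac12\sum_{j=1}^n\bigl(|p_j|^2+\omega_j^2|q_j|^2\bigr),
\qquad
\Hslow=\frac12|p_0|^2+U(\bfq).
\]
The potential $U$ is smooth, and all that is known about the frequencies is
\begin{equation}\label{freq}
\omega_j\ge\eps^{-1}\quad(j=1,\dots,n),\qquad 0<\eps\ll1 .
\end{equation}
With $\omega_0=0$ and $\nabla_j=\partial/\partial q_j$, the motion is governed by
\begin{equation}\label{ode}
\dot q_j=p_j,\qquad \dot p_j=-\omega_j^2q_j-\nabla_jU(\bfq),\qquad j=0,\dots,n.
\end{equation}
Our aim is an elementary proof of the following result of Gauckler, Hairer and
Lubich \cite{GHL13}.

\begin{theorem}\label{thm:main}
Let $E>0$, $N\ge1$, $0<\delta<1$, $\rho>0$ and $K\subset\real^{d_0}$ be given,
and let each derivative of $U$ be bounded in the $\rho$-neighbourhood of
$K\times0\times\dots\times0$. Consider frequencies \eqref{freq} and a solution
of \eqref{ode} with $\Hosc(\bfp(0),\bfq(0))\le E$ and $q_0(t)\in K$ for
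$0\le t\le\eps^{-N}$. Suppose that
\begin{center}
{\rm(a)} $K$ is bounded,\qquad or\qquad
{\rm(b)} $|p_0(t)|\le P$ for $0\le t\le\eps^{-N}$.
\end{center}
If $\eps\le\eps^*$, then
\begin{equation}\label{main}
\bigl|\Hosc(\bfp(t),\bfq(t))-\Hosc(\bfp(0),\bfq(0))\bigr|\le C\eps^{1-\delta}
\qquad\text{for}\quad 0\le t\le\eps^{-N}.
\end{equation}
Here $\eps^*>0$ and $C$ depend only on $n,N,\delta,E,\rho$, on the bounds for
the derivatives of $U$, and on the diameter of $K$ or on $P$. In particular,
they do not depend on the frequencies.
\end{theorem}

The case $\delta=\frac14$ is Theorem~1 of \cite{GHL13}, and general $\delta$ is
the improvement remarked on there. The alternative (a) or (b) is not spelled out
in that statement. It is implicit in the proof, where the slow modulation
function and its derivatives are bounded \cite[Proposition~1]{GHL13}. Some such
condition is necessary, as we show in Section~\ref{sec:ill}.

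Estimates of this type were first obtained by Benettin, Galgani and Giorgilli
\cite{BGG87,BGG89} under arithmetic conditions on the frequencies. These
conditions are removed in \cite{GHL13} by finding a gap among the combinations
$\mathbf k\cdot\bfomega$, turning the almost-resonances into exact ones,
constructing modulated Fourier expansions on short intervals, and patching
together their almost-invariants. That technique is extended to numerical
integrators in \cite{CGHL15}. Bambusi, Giorgilli, Paleari and Penati
\cite{BGPP13} gave two proofs of related results by normal forms. The first
applies the normal form theorem of \cite{BG93} to analytic Hamiltonians and
bounds the deviation by $\bigo(\eps^{1/n})$ over exponentially long times. The
second constructs a Birkhoff normal form for smooth Hamiltonians and bounds the
deviation over times $\eps^{-N}$ by an arbitrarily small constant.

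The proof given here works with the exact solution and writes down a single
almost-invariant for the whole time interval. Let $L$ be the Lagrangian and
$S(t)=\int_0^tL\,ds$ the action along the solution. The total energy equals
$\bfp\cdot\dot\bfq-\dot S$, and it is conserved because $d/dt$ obeys the chain
rule. We consider instead
\begin{equation}\label{calE}
\calE=\bfp\cdot D\bfq-DS,\qquad
D=\frac1h\sum_{l=1}^m\frac{(-1)^{l-1}}{l}\,\Delta^l,\qquad
\Delta g(t)=g(t+h)-g(t).
\end{equation}
Thus $D$ is the forward difference formula of order $m$ for the first
derivative. The step size $h$ is chosen such that every oscillator makes almost
a whole number of turns in time $h$. Then the samples of the solution at
spacing $h$ lie on a smooth curve, so that $D$ obeys the chain rule to high
accuracy and $\calE$ is almost conserved. On the other hand $D$ hardly sees the
oscillations, so that $\calE$ is close to $\Hslow$ rather than to $H$.

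Several ingredients are known. The use of Dirichlet's approximation theorem to
reduce many frequencies to one period goes back to Lochak \cite{L92}, and it was
brought to the present problem in \cite{BGPP13}. Finite differences of
stroboscopic samples are the basis of the numerical averaging method of
\cite{CCMS11}. Closest to our argument is the discrete averaging of Gelfreich
and Vieiro \cite{GV18,GV24,GV26}. They apply the same difference formula to the
orbits of a near-identity symplectic map, and in \cite{GV24} they combine it
with Dirichlet's theorem to prove Nekhoroshev's theorem without normal forms.
Their adiabatic invariant is the Hamiltonian of a vector field in phase space
whose flow approximates the map. Noether's argument is used in \cite{GHL13},
where it is applied to the modulation system. What we add is the expression
\eqref{calE}, which involves only one trajectory, and the observation that its
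time derivative is exactly the defect of $D$ in the chain rule.

Section~\ref{sec:ill} contains two examples, which are not needed later.
Theorem~\ref{thm:main} is proved in Sections~\ref{sec:fd} and~\ref{sec:proof}.

\section{Two illustrations}\label{sec:ill}

In both examples $n=d_0=d_1=1$ and $\omega_1=\omega=\eps^{-1}$.

The first shows how $D$ acts on an oscillation. Let $U=0$, $q_0=0$ and
$q_1=\omega^{-1}\sin\omega t$, so that $S=(4\omega)^{-1}\sin2\omega t$. If
$\omega h$ differs from a multiple of $2\pi$ by a small angle $\theta$, then at
spacing $h$ the frequency $\omega$ cannot be told from $\theta/h$. Hence
\[
\calE=\frac{\theta}{\omega h}\bigl(\cos^2\omega t-\tfrac12\cos2\omega t\bigr)
+\bigo\Bigl(\frac{|\theta|^{m+1}}{\omega h}\Bigr)
=\frac{\theta}{\omega h}\,\Hosc+\bigo\Bigl(\frac{|\theta|^{m+1}}{\omega h}\Bigr).
\]
The oscillatory energy thus enters $\calE$ only with a weight $\bigo(\eps/h)$.

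The second shows that Theorem~\ref{thm:main} fails if both (a) and (b) are
dropped. Take $K=\real$, $U=q_1\cos q_0$, and $q_0=q_1=p_1=0$, $p_0=\omega$ at
$t=0$. Then $z=p_1+\iu\omega q_1$ satisfies $\dot z=\iu\omega z-\cos q_0$. On
$[0,1]$ this gives $|z|\le1$, hence $|\ddot q_0|\le|q_1|\le\eps$ and
$q_0=\omega t+\bigo(\eps)$. It follows that
\[
|z(1)|=\Bigl|\int_0^1\e^{-\iu\omega t}\cos\omega t\,dt\Bigr|+\bigo(\eps)
=\tfrac12+\bigo(\eps),
\]
and $\Hosc=\frac12|z|^2$ grows from $0$ to $\frac18+\bigo(\eps)$ in unit time.

\section{Finite differences over an almost-period}\label{sec:fd}

From now on, the constants in $\bigo(\cdot)$ and in all bounds depend only on
the quantities listed in Theorem~\ref{thm:main}, and $\eps$ is sufficiently
small in terms of these quantities. We put
\begin{equation}\label{param}
\eta=\eps^{\delta/(n+1)},\qquad m=\lceil(n+1)(N+1)/\delta\rceil,
\qquad\text{so that}\quad\eta^m\le\eps^{N+1}.
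\end{equation}

\subsection{Scaled variables and a priori bounds}

In the variables $\bfx=(\bfp,q_0,\omega_1q_1,\dots,\omega_nq_n)$, the system
\eqref{ode} reads $\dot\bfx=A\bfx+f(\bfx)$. Here the orthogonal matrix
$\e^{sA}$ fixes $(p_0,q_0)$ and rotates each pair $(p_j,\omega_jq_j)$, $j\ge1$,
through the angle $\omega_js$. The nonzero components of $f$ are
$-\nabla U(\bfq)$ and $p_0$. We shall use the variation-of-constants formula
\begin{equation}\label{voc}
\bfx(t+s)=\e^{sA}\bfx(t)+\int_0^s\e^{(s-\sigma)A}f(\bfx(t+\sigma))\,d\sigma ,
\end{equation}
and we regard the Lagrangian as a function of $\bfx$,
\[
L(\bfx)=\frac12|\bfp|^2-\frac12\sum_{j=1}^n|\omega_jq_j|^2-U(\bfq).
\]

Let $T\le\eps^{-N}$ be maximal such that $\Hosc\le E+1$ on $[0,T]$. On this
interval $q_j=\bigo(\eps)$ for $j\ge1$, and hence $\nabla U(\bfq)=\bigo(1)$. We
may assume that $|p_0|\le P$ on $[0,T]$ also in case (a). Indeed,
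$\frac d{dt}\Hosc=-\sum_{j\ge1}p_j\cdot\nabla_jU=\bigo(1)$ shows that $T\ge c$
for a constant $c>0$. Since $\ddot q_0=\bigo(1)$, Taylor's formula with step
$\pm c/2$ then bounds $\dot q_0$ in terms of the diameter of~$K$. (If $U$
itself is bounded in the neighbourhood, conservation of $H$ bounds $p_0$ on
$[0,T]$ in terms of $|p_0(0)|$, so that (b) is then needed only at $t=0$.)

For $0\le t\le T$ the solution therefore lies in the set
\[
\calB=\{\bfx:\ q_0\in K,\ |p_0|\le P,\ \Hosc\le E+1\}.
\]
In the $\rho/2$-neighbourhood $\calB'$ of $\calB$ we have $\bfp=\bigo(1)$ and
$q_j=\bigo(\eps)$ for $j\ge1$. Moreover, $f$ and all derivatives of $f$ and $L$
are bounded in $\calB'$, uniformly in the frequencies, because the linear map
$\bfx\mapsto\bfq$ has norm at most~$1$. As $\e^{sA}$ leaves $\calB$ invariant,
\eqref{voc} shows that the solution continues beyond $T$ and that
\begin{equation}\label{near}
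\operatorname{dist}(\bfx(t),\calB)=\bigo(\eta)
\qquad\text{for}\quad0\le t\le T+m\eta .
\end{equation}

\subsection{Choosing the step size}

The following form of Dirichlet's theorem is the only place where the
arithmetic of the frequencies enters.

\begin{lemma}\label{lem:h}
There is a step size $h$ with $\eps^\delta\le h\le\eta$ and
$\|\e^{hA}-I\|\le4\pi\eta$.
\end{lemma}

\begin{proof}
Let $Q=\lfloor1/\eta\rfloor$ and divide $[0,1)^n$ into $Q^n$ cubes of side
$1/Q$. Among the points $k\eps^\delta(\omega_1,\dots,\omega_n)/(2\pi)$ modulo
$1$, for $k=0,\dots,Q^n$, two lie in the same cube, say those with indices
$k<k'$. For $h=(k'-k)\eps^\delta$, every angle $\omega_jh$ is within
$2\pi/Q\le4\pi\eta$ of a multiple of $2\pi$, and
$\eps^\delta\le h\le\eps^\delta\eta^{-n}=\eta$.
\end{proof}

With these $h$ and $m$ we define $\Delta$, $D$ and $\calE$ by \eqref{calE},
where $S(t)=\int_0^tL(\bfx(s))\,ds$. By Newton's interpolation formula, $Dg(t)$
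is the derivative at $t$ of the polynomial of degree at most $m$ that
interpolates $g$ at $t,t+h,\dots,t+mh$. We recall two standard estimates, valid
for any step size:
\begin{equation}\label{std}
|\Delta^rg(t)|\le h^r\max_{[t,t+rh]}|g^{(r)}|,\qquad
|Dg(t)-\dot g(t)|\le h^m\max_{[t,t+mh]}|g^{(m+1)}|.
\end{equation}
The first follows by writing $\Delta^rg$ as an $r$-fold integral of $g^{(r)}$.
For the second, divide the interpolation error
$g^{(m+1)}(\xi)\prod_{k=0}^m(s-t-kh)/(m+1)!$ at $s$ by $s-t$ and let $s\to t$.

\subsection{An approximate chain rule}

Although the solution oscillates rapidly between the nodes, the operator $D$
behaves on it like a derivative.

\begin{proposition}\label{prop:chain}
For $0\le t\le T$,
\[
D[L(\bfx)](t)=L'(\bfx(t))\,D\bfx(t)+\bigo(\eps^{N+1-\delta}).
\]
\end{proposition}

We postpone the proof to Section~\ref{sec:proof}.

\subsection{The almost-invariant}

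Since $D$ commutes with $d/dt$, the equations of motion \eqref{ode} give the
exact identity
\begin{equation}\label{noether}
\dot\calE=\dot\bfp\cdot D\bfq+\bfp\cdot D\bfp-D[L(\bfx)]
=L'(\bfx)\,D\bfx-D[L(\bfx)].
\end{equation}
Hence $\calE$ drifts very slowly. It also stays close to the slow energy.

\begin{proposition}\label{prop:inv}
For $0\le t\le T$,
\[
\calE(t)=\calE(0)+\bigo(\eps^{1-\delta})\qquad\text{and}\qquad
\calE(t)=\Hslow(\bfp(t),\bfq(t))+\bigo(\eps^{1-\delta}).
\]
\end{proposition}

\begin{proof}
The first estimate follows from \eqref{noether}, Proposition~\ref{prop:chain}
and $T\le\eps^{-N}$.

For the second, fix $t$, write $U_0(y)=U(y,0,\dots,0)$, and let $y$ solve the
isolated slow system
\[
\ddot y=-\nabla U_0(y),\qquad y(t)=q_0(t),\quad\dot y(t)=p_0(t).
\]
We work on the short interval $[t,t+mh]$. There $y$ and $q_0$ stay within
$\bigo(\eta)$ of the point $q_0(t)\in K$, and all derivatives of $y$ and of
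$\ell=\frac12|\dot y|^2-U_0(y)$ are bounded. Since $q_j=\bigo(\eps)$ for
$j\ge1$, we have $\ddot q_0=-\nabla U_0(q_0)+\bigo(\eps)$, and Gronwall's
inequality gives $q_0=y+\bigo(\eps)$ and $p_0=\dot y+\bigo(\eps)$. For $j\ge1$
we use the virial identity
\[
|p_j|^2-\omega_j^2|q_j|^2=\frac d{ds}(p_j\cdot q_j)+q_j\cdot\nabla_jU(\bfq).
\]
Together these yield
$L(\bfx)=\ell+\frac12\frac d{ds}\sum_{j\ge1}p_j\cdot q_j+\bigo(\eps)$. We
integrate and use $p_j\cdot q_j=\bigo(\eps)$ to obtain, for $t\le s\le t+mh$,
\[
\bfq(s)=(y(s),0,\dots,0)+\bigo(\eps),\qquad
S(s)=S(t)+\int_t^s\ell(\sigma)\,d\sigma+\bigo(\eps).
\]
Now apply $D$. By its definition, it turns the remainders into $\bigo(\eps/h)$.
By \eqref{std}, it differentiates the main terms up to $\bigo(h^m)$. Both errors
are $\bigo(\eps^{1-\delta})$ by Lemma~\ref{lem:h} and \eqref{param}. Therefore
\[
\calE(t)=|p_0(t)|^2-\ell(t)+\bigo(\eps^{1-\delta})
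=\tfrac12|p_0(t)|^2+U_0(q_0(t))+\bigo(\eps^{1-\delta}),
\]
and it remains to note that $U_0(q_0)=U(\bfq)+\bigo(\eps)$.
\end{proof}

\subsection{From the slow to the oscillatory energy}

By Proposition~\ref{prop:inv}, $\Hslow$ changes by $\bigo(\eps^{1-\delta})$ on
$[0,T]$. Since $H=\Hosc+\Hslow$ is conserved, \eqref{main} holds on $[0,T]$.
For small $\eps$ this implies $\Hosc<E+1$ at time $T$, and so $T=\eps^{-N}$ by
the maximality of $T$. This proves Theorem~\ref{thm:main}.

\section{Proof of Proposition~\ref{prop:chain}}\label{sec:proof}

\subsection{Interpolation of the samples}

Let $0\le r\le m$ and $0\le t\le T+(m-r)h$, and suppose that
\begin{equation}\label{diff}
\Delta^l\bfx(t)=\bigo(\eta^l)\qquad\text{for}\quad1\le l\le r .
\end{equation}
We place the samples at spacing $\eta$ instead of $h$ and interpolate them by
Newton's polynomial
\[
\bfX(s)=\bfx(t)+\sum_{l=1}^r\frac{\Delta^l\bfx(t)}{l!\,\eta^l}\,
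s(s-\eta)\cdots(s-(l-1)\eta),
\]
which satisfies $\bfX(k\eta)=\bfx(t+kh)$ for $k=0,\dots,r$. By \eqref{diff},
all derivatives of $\bfX$ are bounded on $[0,r\eta]$. In particular
$\bfX(s)=\bfx(t)+\bigo(\eta)$ there, which lies in $\calB'$ by \eqref{near}. It
follows that $f\circ\bfX$ and all derivatives of $f\circ\bfX$ and $L\circ\bfX$
are bounded on $[0,r\eta]$. Now $\Delta^r[f(\bfx)](t)$ is the $r$th difference
of $f\circ\bfX$ at $0$ with step size $\eta$. By \eqref{std}, the hypothesis
\eqref{diff} thus implies
\begin{equation}\label{fdiff}
\Delta^r[f(\bfx)](t)=\bigo(\eta^r).
\end{equation}

\subsection{Bounds of the differences}

We show by induction on $r=0,\dots,m$ that \eqref{diff} holds for all
$0\le t\le T+(m-r)h$. For $r=0$ there is nothing to prove. Assume the claim for
some $r<m$, and let $0\le t\le T+(m-r-1)h$. Taking $s=h$ in \eqref{voc},
subtracting $\bfx(t)$ and applying $\Delta^r$ gives
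\[
\Delta^{r+1}\bfx(t)=(\e^{hA}-I)\,\Delta^r\bfx(t)
+\int_0^h\e^{(h-\sigma)A}\,\Delta^r[f(\bfx)](t+\sigma)\,d\sigma .
\]
The first term is $\bigo(\eta^{r+1})$ by Lemma~\ref{lem:h} and \eqref{diff}.
(For $r=0$, note that $\e^{hA}-I$ annihilates the component $q_0$, and that the
other components of $\bfx$ are bounded.) The second term is $\bigo(\eta^{r+1})$
by \eqref{fdiff} and $h\le\eta$. This completes the induction.

\subsection{The defect in the chain rule}

For $0\le t\le T$ we may now take $r=m$ in the definition of $\bfX$. Then
$\bfX(0)=\bfx(t)$ and $\eta\,\bfX'(0)=h\,D\bfx(t)$. Writing $D_\eta$ for the
operator $D$ with step size $\eta$, we obtain from \eqref{std}
\begin{align*}
h\,D[L(\bfx)](t)=\eta\,D_\eta[L\circ\bfX](0)
&=\eta\,(L\circ\bfX)'(0)+\bigo(\eta^{m+1})\\
&=h\,L'(\bfx(t))\,D\bfx(t)+\bigo(\eta^{m+1}).
\end{align*}
Since $\eta^{m+1}/h\le\eps^{N+1-\delta}$, division by $h$ proves
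Proposition~\ref{prop:chain}. \qed

\begin{thebibliography}{99}

\bibitem{BG93}
D.~Bambusi and A.~Giorgilli,
\emph{Exponential stability of states close to resonance in
infinite-dimensional Hamiltonian systems},
J. Statist. Phys. \textbf{71} (1993), 569--606.

\bibitem{BGPP13}
D.~Bambusi, A.~Giorgilli, S.~Paleari, and T.~Penati,
\emph{Normal form and energy conservation of high frequency subsystems without
nonresonance conditions},
Istituto Lombardo (Rend. Scienze) \textbf{147} (2013), 149--165;
arXiv:1402.0076.

\bibitem{BGG87}
G.~Benettin, L.~Galgani, and A.~Giorgilli,
\emph{Realization of holonomic constraints and freezing of high frequency
degrees of freedom in the light of classical perturbation theory. I},
Comm. Math. Phys. \textbf{113} (1987), 87--103.

\bibitem{BGG89}
G.~Benettin, L.~Galgani, and A.~Giorgilli,
\emph{Realization of holonomic constraints and freezing of high frequency
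degrees of freedom in the light of classical perturbation theory. II},
Comm. Math. Phys. \textbf{121} (1989), 557--601.

\bibitem{CCMS11}
M.~P. Calvo, Ph.~Chartier, A.~Murua, and J.~M. Sanz-Serna,
\emph{Numerical stroboscopic averaging for ODEs and DAEs},
Appl. Numer. Math. \textbf{61} (2011), 1077--1095.

\bibitem{CGHL15}
D.~Cohen, L.~Gauckler, E.~Hairer, and Ch.~Lubich,
\emph{Long-term analysis of numerical integrators for oscillatory Hamiltonian
systems under minimal non-resonance conditions},
BIT \textbf{55} (2015); arXiv:1402.4755.

\bibitem{GHL13}
L.~Gauckler, E.~Hairer, and Ch.~Lubich,
\emph{Energy separation in oscillatory Hamiltonian systems without any
non-resonance condition},
Comm. Math. Phys. \textbf{321} (2013), 803--815; arXiv:1205.2070.

\bibitem{GV18}
V.~Gelfreich and A.~Vieiro,
\emph{Interpolating vector fields for near identity maps and averaging},
Nonlinearity \textbf{31} (2018); arXiv:1711.01983.

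\bibitem{GV24}
V.~Gelfreich and A.~Vieiro,
\emph{Nekhoroshev theory and discrete averaging},
arXiv:2411.02190 (2024).

\bibitem{GV26}
V.~Gelfreich and A.~Vieiro,
\emph{Discrete averaging for discrete time dynamical systems},
arXiv:2603.10737 (2026).

\bibitem{L92}
P.~Lochak,
\emph{Canonical perturbation theory: an approach based on joint
approximations},
Uspekhi Mat. Nauk \textbf{47} (1992), no.~6, 59--140.

\end{thebibliography}

\end{document}
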